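# Faceting transition and limiting shape of three-dimensional SiGe islands on Si(001)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium shape of a strained SiGe island is studied in a three-dimensional small-slope model in which {105} is a true facet and (001) is not. No symmetry or family of shapes is assumed. We prove that the square pyramid relaxes more elastic energy per unit volume than any other island with slopes bounded by the {105} facets, and we find the sharp constant. Small islands are unfaceted prepyramids. Large islands converge to the square pyramid, and their facet area follows a power law that contains no material constant. When the rough orientations extend to at most one eighth of the facet slope, we prove that faceting sets in discontinuously and with hysteresis.

---

Strained SiGe on Si(001) first forms shallow unfaceted mounds, or prepyramids, which later turn into {105} pyramids [1]. Tersoff *et al.* [2] traced this sequence to three properties of the surface energy: (i) orientations near (001) are stable but rough, (ii) {105} is a facet, and (iii) the orientations in between are unstable.

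Rastelli *et al.* [3] tested this picture by scanning tunneling microscopy. They found jumps in facet area and height at a critical size, indications of hysteresis, and a facet area growing roughly as a power of the volume. Their calculation was two dimensional and replaced the facet by a smooth minimum, so the comparison was only qualitative.

Other treatments of faceted islands are two dimensional [4,5], compare members of a chosen family of shapes [6,7], or rely on simulation [8]. Within such families, large islands were found to become complete pyramids [7]. Small unfaceted islands have been computed in two dimensions [9] and, assuming axial symmetry, in three [10]. For isotropic surface energy and a rigid substrate, limiting shapes have been derived rigorously in two dimensions and energy scaling laws in three [11]. We know of no derivation of the transition, or of the pyramid itself, from an unrestricted minimization in three dimensions.

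We give such a derivation here, with true facets. Its main ingredient is a sharp upper bound on the elastic relaxation of an arbitrary island.

Let $h(x)\ge0$ be the height above the wetting layer, with $x_1$ and $x_2$ along [100] and [010]. We denote the volume by $V$ and the maximum height by $H$. For small slopes and isotropic elasticity, the energy relative to a flat film is [6,12]

$$E=S-\tfrac12N,\qquad S=\int W(\nabla h)\,d^2x, \tag{1}$$

$$N=\int|k|\,|\hat h|^2\frac{d^2k}{(2\pi)^2}=\frac1{4\pi}\iint\frac{[h(x)-h(y)]^2}{|x-y|^3}\,d^2x\,d^2y . \tag{2}$$

The unit of length is $\tilde\gamma Y/[2(1-\nu^2)\sigma^2]$. Here $\tilde\gamma$ is the stiffness of (001), $\sigma$ the misfit stress, $Y$ Young's modulus and $\nu$ Poisson's ratio. The bilinear form $\langle u,v\rangle$ associated with $N$ obeys $|\langle u,v\rangle|\le\|u\|_2\|\nabla v\|_2$. It is nonpositive when $u,v\ge0$ have disjoint supports.

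Properties (i)–(iii) enter through $W$. Rough slopes $|p|\le q$ cost $|p|^2/2$. The four facets $p=(\pm s,0),(0,\pm s)$, with $s=1/5$ for {105}, cost $\gamma_f=sq-q^2/2$, so that the common tangent touches the rough branch at $q$. We assume $0<q<s/\sqrt2$. Other slopes occur only as hill-and-valley mixtures. Thus $W$ is the convex envelope of these energies, and it is finite for $|p_1|+|p_2|\le s$.

Let $\theta(p)$ be the facet fraction in an optimal mixture, and let $A_{(105)}=\int\theta(\nabla h)$ be the projected facet area. The construction gives

$$W(p)\ge p'\!\cdot p-\tfrac12|p'|^2\quad\text{for all }|p'|\le q, \tag{3}$$

$$\frac{(|p|-q)_+}{s-q}\le\theta(p)\le\frac{W(p)}{\gamma_f}. \tag{4}$$

In particular $W=|p|^2/2$ on the rough range, $W=\gamma_f$ on the facets, and $W\ge q|p|^2/2s$ everywhere. Also $\theta=0$ for $|p|<q$.

An *island* is any integrable $h\ge0$ with finite $S$ and $|h(x)-h(y)|\le s|x-y|_\infty$, where $|x|_\infty=\max(|x_1|,|x_2|)$. It need not be connected. A *ground state* minimizes $E$ at given $V$, and $E_0(V)$ is its energy. The square pyramid is $P_L=s(L-|x|_\infty)_+$, with volume $4sL^3/3$. A *prepyramid* is a profile $V\phi$, where $\phi\ge0$ has unit volume and minimizes

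$$E_r=\tfrac12\|\nabla\phi\|_2^2-\tfrac12N[\phi].$$

We call this minimum $-\kappa$, so that $E_r[u]\ge-\kappa(\int u)^2$ for all $u\ge0$. The results are as follows.

**(A)** Every island satisfies

$$N\le CsV,\qquad C=\frac4\pi(\sqrt2-1)\left[1+\ln(1+\sqrt2)\right]\approx0.9922, \tag{5}$$

with equality only for translates of $P_L$.

**(B)** Ground states exist for every $V>0$. For $V\le0.4\,q^3/s^2$ they are prepyramids and have no facets.

**(C)** Let $q\le s/8$ and $V_f=303\,q^3/s^2$. There is a volume $V_2$, with $0.4\,q^3/s^2\le V_2<V_f$, below which all ground states are prepyramids. At $V_2$ a prepyramid and an island with $A_{(105)}>0$ are both ground states. For $V\ge V_f$ all ground states are faceted. An energy barrier protects the prepyramid up to $V=5q>V_f$, and protects faceted islands in an interval below $V_2$.

If $q\le s/20$, all ground states are faceted for $V>V_2$. The chemical potential then drops at $V_2$, and the height jumps from below $41\,q^3/s^2$ to above $q/5$.

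**(D)** Every ground state has $A_{(105)}\le(6V/s)^{2/3}$. As $V\to\infty$, suitably translated ground states satisfy $\max|h-P_L|=o(L)$, where $L=(3V/4s)^{1/3}$, and

$$A_{(105)}=(6V/s)^{2/3}[1+o(1)],\qquad E_0=-\tfrac12CsV+\gamma_f(6V/s)^{2/3}[1+o(1)]. \tag{6}$$

We begin with (A) and reduce it to a statement about plane sets. For a bounded open set $\Omega$, let $d_\Omega(x)$ be the half-side of the largest open square centered at $x$ and contained in $\Omega$. All squares and rectangles have sides along the axes. Define

$$J(\Omega)=\frac1\pi\int_\Omega d^2x\int_{\Omega^c}d^2y\,\frac{d_\Omega(x)}{|x-y|^3},\qquad G(\Omega)=J(\Omega)-C|\Omega| .$$

The level sets $\Omega_t=\{h>t\}$ are bounded and open for $t>0$, and $h-t\le s\,d_{\Omega_t}$ on them. For $h(x)>h(y)$ we have $[h(x)-h(y)]^2=2\int_{h(y)}^{h(x)}[h(x)-t]\,dt$. Equation (2) therefore gives

$$N=\frac1\pi\int_0^\infty\!dt\int_{\Omega_t}\!d^2x\int_{\Omega_t^c}\!d^2y\,\frac{h(x)-t}{|x-y|^3}\le s\int_0^\infty J(\Omega_t)\,dt. \tag{7}$$

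Since $V=\int|\Omega_t|\,dt$, it is enough to show that $G\le0$, with equality only for squares.

Consider first an $a\times b$ rectangle. For a point at distances $X$ and $Y$ from two adjacent sides, the corresponding quadrant contributes $\sqrt{X^2+Y^2}/XY$ to the $y$ integral. With $\bar\xi=\min(\xi,1-\xi)$, and likewise $\bar\eta$,

$$J(a,b)=\frac4\pi\int_0^1\!\!\int_0^1\min(a\bar\xi,b\bar\eta)\,\frac{\sqrt{a^2\xi^2+b^2\eta^2}}{\xi\eta}\,d\xi\,d\eta .$$

Setting $\eta=t\xi$ in the half $\eta<\xi$ yields

$$J(a,a)=\frac{4a^2}\pi\int_0^1\frac{\sqrt{1+t^2}}{1+t}\,dt=Ca^2 .$$

Hence $G$ vanishes on squares.

Near $a=b$ the integrand is Lipschitz in $(a,b)$, uniformly in $\xi$ and $\eta$. It is differentiable at $a=b$ unless $\bar\xi=\bar\eta$. By dominated convergence $G(a,b)$ is differentiable there. It is symmetric and vanishes on the diagonal, so its gradient is zero:

$$G(a,a+\delta)=o(\delta). \tag{8}$$

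To treat a general set, we write it as a signed sum of inscribed squares and near-squares. The idea is related to inclusion–exclusion formulas for unions of balls [13].

Take a grid of mesh $\delta$, and let $U$ be the interior of a finite union of closed cells. A *box* is an open rectangle made of cells. An *oblong* is a box whose sides differ by one cell. An oblong in $U$ is *blocked* if neither of the two squares obtained by adding a row along one of its long sides lies in $U$.

We assign weights $w(R)$ to the boxes in $U$, and for any box $B$ we put $c(B)=\sum_{R\supseteq B}w(R)$. Blocked oblongs get weight 1, and all other nonsquare boxes get weight 0. The square boxes get the weights, possibly negative, that make $c=1$ on every square box in $U$. These are fixed recursively, starting from the largest. We claim that

$$c(B)\in\{0,1\}\ \text{for every box},\qquad c(B)=1\ \text{for every oblong in }U. \tag{9}$$

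The proof is by downward induction on the long side. Clearly $c(B)=0$ unless $B\subset U$. Let $B\subset U$ be $m$ cells wide and fewer than $m$ cells tall; the other orientation is symmetric. Let $B^*$, of height $n^*$, be the tallest box in $U$ that contains $B$ and has the same horizontal extent. Any box $R\supseteq B$ of nonzero weight has height between $m-1$ and $n^*$. There are three cases.

If $n^*<m-1$, there is no such $R$, and $c(B)=0$. This case does not arise when $B$ is an oblong.

If $n^*=m-1$, the only such $R$ is the blocked oblong $B^*$, and $c(B)=1$.

If $n^*\ge m$, every such $R$ has height at least $m$, because an oblong of height $m-1$ inside $B^*$ is not blocked. Let $K_1,\dots,K_r$ be the $m\times m$ boxes between $B$ and $B^*$, in vertical order. Let $O_i$ be the oblong spanned by $K_i$ and $K_{i+1}$. Each $R$ contains a nonempty run of consecutive $K_i$, and hence one more $K_i$ than it contains $O_i$. Therefore

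$$c(B)=\sum_{i=1}^{r}c(K_i)-\sum_{i=1}^{r-1}c(O_i)=r-(r-1)=1 .$$

Here the induction hypothesis was applied to the $O_i$, whose long side is $m+1$. This proves Eq. (9).

Now fix $\tau>0$, a point $x$, and a point $y$ off the grid lines. Let $B_1$ be the smallest box containing the open square of center $x$ and half-side $\tau$. It is a square or an oblong. Let $B_2$ be the smallest box containing $B_1$ and $y$. Then

$$\sum_Rw(R)\,\mathbf 1[\tau\le d_R(x)]\,\mathbf 1[y\notin R]=c(B_1)-c(B_2).$$

By Eq. (9) the right side is never negative. It equals 1 if $\tau\le d_U(x)$ and no square or oblong in $U$ contains both $x$ and $y$. The latter condition holds, in particular, when $y\notin U$.

We integrate over $\tau$, $x$ and $y$ with the kernel $1/\pi|x-y|^3$. This gives $J(U)+Z(U)\le\sum w(R)J(R)$. Here $Z(U)\ge0$ is the integral of $d_U(x)/\pi|x-y|^3$ over those pairs in $U$ that share no square or oblong. Since $c=1$ on each cell, we also have $|U|=\sum w(R)|R|$. Squares do not contribute to $G$, so

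$$G(U)+Z(U)\le\sum_{\text{blocked }O}G(O). \tag{10}$$

We first apply Eq. (10) to a rectangle with commensurate sides $a<b$. It contains $(b-a)/\delta$ blocked oblongs, each of size $a\times(a+\delta)$. Letting $\delta\to0$ and using Eq. (8) gives $G(a,b)\le0$. In particular $G\le0$ on all oblongs, and therefore $G(U)+Z(U)\le0$ for every $U$.

Finally, we exhaust a bounded open set $\Omega$ from inside by such sets on finer and finer dyadic grids. Fatou's lemma gives $G(\Omega)+Z(\Omega)\le0$. Now $Z(\Omega)$ is taken over the pairs that do not lie in the closure of a common open square contained in $\Omega$. Together with Eq. (7), this proves Eq. (5).

If $G(\Omega)=0$, almost every pair shares such a square. By compactness, so does every pair of distinct points of $\overline\Omega$. Choose a pair with maximal $|x-y|_\infty$. Then $\Omega$ contains a square whose side is at least the longer side of its bounding rectangle, so $\Omega$ is that square. Equality in Eq. (5) thus requires, for almost every $t<H$, that $\Omega_t$ be a square and that $h=t+s\,d_{\Omega_t}$ on it. Letting $t\to0$ shows that $h$ is a square pyramid. Conversely, a square pyramid gives equality at every step. This completes (A).

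We turn to the existence of ground states, using the concentration–compactness method [14]. An island of height $H$ contains a pyramid of that height. Together with $W\ge q|p|^2/2s$, this gives

$$H^3\le\tfrac34s^2V,\qquad N^2\le HV\|\nabla h\|_2^2\le(2s/q)\,HVS. \tag{11}$$

Consider islands $h_n$ with volumes tending to $V$, with $S$ bounded, and with $N$ bounded away from zero. By Eq. (11) their heights are bounded above and away from zero. We place each summit at the origin and pass to a subsequence. Then $h_n$ converges locally uniformly to an island $h$ of volume $v\in(0,V]$. Moreover, there are islands $r_n$ of volume at most $V-v+o(1)$ such that

$$S[h_n]\ge S[h]+S[r_n]-o(1),\qquad N[h_n]\le N[h]+N[r_n]+o(1). \tag{12}$$

To see this, fix $t>0$ and a circle on and outside which $h<t/2$. For large $n$, the profile $(h_n-t)_+$ splits into an inner island and an outer island $r_n$. The truncation does not raise $S$. It changes $N$ by at most $2\|\min(h_n,t)\|_2\|\nabla h_n\|_2=O(\sqrt t)$. The cross term of the two parts in $N$ is nonpositive. The inner part converges uniformly to $(h-t)_+$, so its $N$ converges, while its $S$ is lower semicontinuous by convexity. Letting $t\to0$ slowly gives Eq. (12). If $v=V$, the convergence is in $L^1$, and hence uniform.

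The dilation $h\to\lambda h(x/\lambda)$ preserves slopes. It multiplies $S$ by $\lambda^2$, and $N$ and $V$ by $\lambda^3$. As in Ref. [11], we use it to write

$$E_0(V)/V=\inf\left(V^{-1/3}S-\tfrac12N\right),$$

where the infimum is over islands of unit volume. This function is concave in $V^{-1/3}$, so it is continuous and has one-sided derivatives. It is negative, because a wide profile $a^{-2}u(x/a)$ has $S\propto a^{-4}$ and $N\propto a^{-3}$. It is strictly decreasing in $V$, because Eq. (11) keeps $S$ away from zero along minimizing sequences.

It follows that $E_0(V)<E_0(v)+E_0(V-v)$ for $0<v<V$, and Eq. (12) forces $v=V$. Thus any sequence with volume tending to $V$ and energy tending to $E_0(V)$ has a subsequence that converges uniformly, after translation, to a ground state.

The same argument applies to sequences with slopes at most $q$ and $E_r\to-\kappa V^2$, since $-\kappa V^2$ is also strictly subadditive. Their limits are prepyramids.

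Next we need a test that distinguishes prepyramids from faceted competitors. For a profile $u$, define

$$\psi(x)=\frac1{2\pi}\int\frac{u(y)}{|x-y|}\,d^2y,\qquad\rho[u]=\sup|\nabla\psi|,\qquad m_j[u]=\int|k|^j|\hat u|^2\frac{d^2k}{(2\pi)^2}.$$

Then $\hat\psi=\hat u/|k|$ and $\langle u,v\rangle=\int\nabla\psi\cdot\nabla v$. A component of $\nabla\psi$ has the Fourier transform $i\cos\vartheta\,\hat u$, where $\vartheta$ is the angle between $k$ and the chosen direction. The Cauchy–Schwarz inequality with weight $|k|+|k|^4$ gives

$$\rho^2\le\frac{m_1+m_4}{6\sqrt3},\qquad\sup u^2\le\frac{m_1+m_4}{3\sqrt3}. \tag{13}$$

A second bound holds if $u$ has slopes at most $s$, oscillation at most $H$, and $\|u\|_1\le V$, with $H^3\le4s^2V$. A component of $\nabla\psi(x)$ is the principal value of $\int u(x+y)\cos\vartheta\,d^2y/2\pi|y|^2$, with $\vartheta$ now the direction of $y$. For $|y|<\sqrt{V/H}$ we replace $u(x+y)$ by its odd part in $y$, which is at most $\min(s|y|,H/2)$ in magnitude. The outer region contributes at most $H/2\pi$. The result is

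$$\rho\le\frac H{2\pi}\left[3+\ln\frac{4s^2V}{H^3}\right]. \tag{14}$$

The right side increases with both $H$ and $V$. Applied to differences, Eq. (14) shows that $\rho$ is continuous under uniform convergence of islands of bounded volume.

Given $u\ge0$ of volume at most $V$, let $g=Tu$ minimize

$$\tfrac12\|\nabla g\|_2^2-\langle u,g\rangle\qquad\text{over }g\ge0,\ \textstyle\int g\le V.$$

This is a coercive convex obstacle problem. Comparing $g$ with $u$ and completing the square gives

$$E_r[g]\le E_r[u]-\tfrac12N[u-g]. \tag{15}$$

With a multiplier $\mu\ge0$ for the volume and $f=g-\psi$, the minimizer obeys

$$\int\nabla f\cdot\nabla(g'-g)+\mu\int(g'-g)\ge0\qquad\text{for all }g'\ge0 .$$

We compare this inequality with its translate by $z$, indicated by a subscript, as is usual for obstacle problems [15]. The function $\zeta=(f_z-f-\rho[u]|z|)_+$ lies between $0$ and $g_z$. Testing the two inequalities with $g+\zeta$ and $g_z-\zeta$, and adding, gives $\|\nabla\zeta\|_2^2\le0$. Hence $g_z-g\le2\rho[u]|z|$. Testing instead with $g_z$ and $g$ gives $\|\nabla(g_z-g)\|_2\le\|u_z-u\|_2$. Letting $z\to0$,

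$$|\nabla g|\le2\rho[u],\qquad m_4[g]\le m_2[u]. \tag{16}$$

These estimates control the prepyramid. At unit volume $|\hat u|\le1$, so

$$-2E_r=m_1-m_2\le\frac1{2\pi}\int_0^1(k-k^2)\,k\,dk .$$

Therefore $0<\kappa\le1/48\pi$. The bound $|\hat u|\le1$ also keeps $m_1$ and $m_2$ bounded when $E_r<0$. By Eqs. (13), (15) and (16), applying $T$ twice to a minimizing sequence gives a minimizing sequence with bounded slopes. After multiplication by a small constant, the compactness result above applies. Thus a minimizer $\phi$ exists.

For every minimizer, Eq. (15) forces $T\phi=\phi$, so $m_4\le m_2$. Stationarity under $\phi\to a^{-2}\phi(x/a)$ gives $4m_2=3m_1$, and hence $m_1=8\kappa$ and $m_2=6\kappa$. Inserting $m_1+m_4\le14/48\pi$ into Eqs. (13) and (16) yields

$$\rho[\phi]<0.095,\qquad|\nabla\phi|<0.19,\qquad\max\phi<0.134 . \tag{17}$$

For $V\le5q$, every prepyramid is therefore an unfaceted island with $E=-\kappa V^2$ and $\rho<0.475\,q$.

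Now let $h$ be any island with $\rho[h]\le q/2$, and let $g=Th$. By Eq. (16), $|\nabla g|\le q$, so we may take $p'=\nabla g$ in Eq. (3). The minimality of $g$ gives $\int\nabla g\cdot\nabla(h-g)\ge\langle h,h-g\rangle$. Hence $S[h]\ge\frac12\|\nabla g\|_2^2+\langle h,h-g\rangle$, that is,

$$E[h]\ge E_r[g]+\tfrac12N[h-g]\ge-\kappa V^2 . \tag{18}$$

Equality throughout requires that $h=g$ be a prepyramid. An island without facets has slopes at most $q$ by Eq. (4), so it also has $E=E_r\ge-\kappa V^2$. We obtain the following alternative:

*For $V\le5q$, a ground state is either a prepyramid, with $\rho<0.475\,q$, or a faceted island with $\rho>q/2$.*

If $V\le0.4\,q^3/s^2$, Eqs. (11) and (14) give $\rho<q/2$ for every island. This proves (B).

For (C), put $\alpha=q/s\le1/8$, so that $V_f<5q$. Write the half-base of a pyramid as $L=\lambda q/s$. Then $V\ge V_f$ implies $\lambda>6.1$. By (A), the pyramid has

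$$\frac{E}{sV}=\frac{3(1-\alpha/2)}{\lambda}-\frac C2 .$$

An unfaceted island of the same volume obeys two lower bounds. One follows from $\kappa\le1/48\pi$, and the other from Eq. (5) with $s$ replaced by $\sqrt2\,q$:

$$\frac E{sV}\ge-\min\left(\frac{\lambda^3\alpha^3}{36\pi},\ \frac{C\alpha}{\sqrt2}\right).$$

The pyramid has the lower energy in both ranges of $\lambda$. For $6.1\le\lambda\le8$, this is because $0.492(1-\alpha/2)+4.53\,\alpha^3<0.496<C/2$. For $\lambda\ge8$, it is because $0.375+0.088<C/2$. Hence all ground states are faceted for $V\ge V_f$, and $E_0(V_f)<-\kappa V_f^2$.

Let $V_2$ be the infimum of the volumes at which some ground state is not a prepyramid. Continuity of $E_0$ gives $V_2<V_f$ and $E_0(V_2)=-\kappa V_2^2$, so the prepyramid is still a ground state at $V_2$. By compactness, the faceted ground states have a limit $h^*$ that is a ground state at $V_2$ with $\rho\ge q/2$. By the alternative, $h^*$ is faceted and has $\rho>q/2$. The two shapes coexist, and the transition is first order.

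To establish hysteresis, consider the islands with $V_2/2\le V\le5q$ that either have $\rho=q/2$, or are unfaceted and have $\rho\ge q/2$. We claim that on this set

$$E\ge-\kappa V^2+\Delta\qquad\text{for some }\Delta>0. \tag{19}$$

Otherwise there is a sequence $h_n$ in the set with $E+\kappa V^2\to0$. Put $g_n=Th_n$ in the first case and $g_n=h_n$ in the second. By Eq. (18), $E_r[g_n]+\kappa V_n^2\to0$ and $N[h_n-g_n]\to0$. A subsequence of $g_n$ then converges uniformly, after translation, to a prepyramid. The Sobolev inequality $\|u\|_4^2\le\text{const}\cdot N[u]$ and the bound on the slopes show that $h_n-g_n\to0$ uniformly. Thus $\rho[h_n]$ tends to a value below $0.475\,q$, a contradiction.

Consider now paths of shapes at fixed volume that are continuous in the maximum norm. For $V_2\le V\le5q$, any path from a prepyramid to a shape of lower energy must cross $\rho=q/2$, by Eq. (18). It must therefore climb by at least $\Delta$.

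Conversely, for $V$ in an interval below $V_2$, a slightly contracted copy of $h^*$ has $\rho>q/2$ and $E<-\kappa V^2+\Delta$. By Eq. (19), it cannot lose its facets along any path on which the energy does not increase. Growing islands can thus remain unfaceted above $V_2$, and shrinking islands can remain faceted below it.

Suppose finally that $\alpha\le1/20$. We first show that a faceted ground state with $V\le V_f$ has $S>3\kappa V^2$. If not, then

$$V\le0.758\,q,\qquad S\le0.0115\,q^2,\qquad sS/q\le0.229\,q^2 .$$

Write $|\nabla h|=a+b$ with $a=\min(|\nabla h|,q)$. Equation (3) gives $\int(a^2/2+qb)\le S$. In $\nabla\psi(x)=\int\nabla h(x+y)\,d^2y/2\pi|y|$, we split $1/|y|$ into $\min(1/|y|,1/1.5)$ and a remainder supported in $|y|<1.5$. There are three contributions.

The first kernel contributes at most $V/[2\pi(1.5)^2]<0.054\,q$, after integration by parts. In the remainder, $b\le s$ contributes at most $(sS/\pi q)^{1/2}<0.271\,q$, the worst case being a disk around $x$. For $a$, we use $a\le q$ in $|y|<0.03$ and the Cauchy–Schwarz inequality outside, which gives at most $0.03\,q+(S\ln50/\pi)^{1/2}<0.150\,q$. The sum is less than $q/2$, which contradicts the alternative.

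Dilating such a ground state shows that the right derivative of $E_0$ satisfies

$$\frac{dE_0}{dV}\le\frac EV-\frac S{3V}<-2\kappa V .$$

The right side is the chemical potential of the prepyramid. So the chemical potential drops at $V_2$, and $E_0+\kappa V^2$ decreases strictly from $V_2$ to $V_f$. Prepyramids are never again ground states.

At $V\le V_f$, an island with $H\le q/5$ has $\rho<0.48\,q$ by Eq. (14), so $h^*$ is taller than $q/5$. By Eq. (17), the coexisting prepyramid is lower than $41\,q^3/s^2<0.103\,q$. This completes (C).

It remains to treat large islands, for any $q$. A ground state has no more energy than the pyramid of equal volume, and by (A) it has no larger $N$. After rescaling it to $L=1$, so that its volume is $V_0=4s/3$, we have

$$S+\tfrac12L\,(CsV_0-N)\le4\gamma_f . \tag{20}$$

Thus $S\le4\gamma_f$, and Eq. (4) gives the upper bound on $A_{(105)}$ in (D). Moreover $N\to CsV_0$ as $L\to\infty$.

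Call a sequence of islands *extremal* if its volume tends to $V_0$ and $N\to CsV_0$. Let $S_*$ be the infimum of $\liminf S$ over extremal sequences. Then $0<S_*\le4\gamma_f$, by Eq. (11) and the example of $P_1$. A diagonal argument gives an extremal sequence with $S\to S_*$.

We apply Eq. (12) to any such sequence. Both $h$ and $r_n$ must saturate Eq. (5). Hence $h$ is a pyramid of some half-base $\lambda\in(0,1]$. If $\lambda<1$, then $r_n$ becomes extremal after dilation. Therefore

$$S_*\ge4\gamma_f\lambda^2+S_*(1-\lambda^3)^{2/3}\ge S_*\left[\lambda^2+(1-\lambda^3)^{2/3}\right].$$

The bracket exceeds 1 unless $\lambda=1$. So $\lambda=1$ and $S_*=4\gamma_f$.

By Eq. (20), every sequence of rescaled ground states with $L\to\infty$ is extremal and has $S\to S_*$. It therefore converges uniformly, after translation, to $P_1$. The expansion of $E_0$ follows from Eq. (20). The lower bound in Eq. (4) is convex and equals 1 on the facets, so lower semicontinuity gives $\liminf A_{(105)}/L^2\ge4$. This proves (D).

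The jumps and the hysteresis in (C) are the features reported in Ref. [3], now derived in three dimensions with true facets. Result (D) supplies an exponent and a prefactor for the growth of the facet area. For {105} facets,

$$A_{(105)}\simeq(30V)^{2/3},\qquad H\simeq(0.03\,V)^{1/3},$$

independently of composition and surface energy. These laws can be compared directly with measurements, although we have not attempted a fit. Result (A) also shows that huts, L-shaped islands and clusters of pyramids all relax strictly less than one square pyramid of the same volume.

The model omits elastic anisotropy, edge energies, alloy segregation and the steeper facets of domes. Within it, $A_{(105)}$ includes any finely mixed facets, and the numbers in (B) and (C) are bounds rather than estimates. We have not determined the order of the transition for $q>s/8$, nor the detailed shape of $h^*$. The rough top is shown to vanish relative to the island size, but not in absolute size.

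In conclusion, we have minimized the energy of a strained island over all three-dimensional shapes, with a rough (001) orientation and true {105} facets. Small islands are prepyramids. When the rough range is narrow, they facet through a first-order transition with hysteresis at a volume of order $q^3/s^2$. Large islands approach the square pyramid, which is the unique shape of maximal elastic relaxation.

---

[1] R. M. Tromp, F. M. Ross, and M. C. Reuter, Phys. Rev. Lett. **84**, 4641 (2000); P. Sutter and M. G. Lagally, *ibid.* **84**, 4637 (2000); A. Vailionis *et al.*, *ibid.* **85**, 3672 (2000).

[2] J. Tersoff, B. J. Spencer, A. Rastelli, and H. von Känel, Phys. Rev. Lett. **89**, 196104 (2002).

[3] A. Rastelli, H. von Känel, B. J. Spencer, and J. Tersoff, Phys. Rev. B **68**, 115301 (2003).

[4] I. Daruka, J. Tersoff, and A.-L. Barabási, Phys. Rev. Lett. **82**, 2753 (1999); C. Wei and B. J. Spencer, Proc. R. Soc. A **472**, 20160262 (2016).

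[5] I. Fonseca, A. Pratelli, and B. Zwicknagl, Arch. Ration. Mech. Anal. **214**, 359 (2014).

[6] J. Tersoff and R. M. Tromp, Phys. Rev. Lett. **70**, 2782 (1993); V. A. Shchukin, N. N. Ledentsov, P. S. Kop'ev, and D. Bimberg, *ibid.* **75**, 2968 (1995). Evaluating the relaxation of a given pyramid is a standard calculation. The new statement in Eq. (5) is its optimality among all shapes.

[7] N. Moll, M. Scheffler, and E. Pehlke, Phys. Rev. B **58**, 4566 (1998); P. Müller and R. Kern, Surf. Sci. **457**, 229 (2000).

[8] C.-H. Lam, arXiv:0909.1610.

[9] B. J. Spencer and J. Tersoff, Phys. Rev. Lett. **79**, 4858 (1997).

[10] L. L. Shanahan and B. J. Spencer, Interfaces Free Bound. **4**, 1 (2002). We neither assume nor prove that $\phi$ is axisymmetric or unique. Our bounds hold for every minimizer.

[11] P. Bella, M. Goldman, and B. Zwicknagl, Arch. Ration. Mech. Anal. **218**, 163 (2015).

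[12] D. J. Srolovitz, Acta Metall. **37**, 621 (1989); B. J. Spencer, P. W. Voorhees, and S. H. Davis, Phys. Rev. Lett. **67**, 3696 (1991).

[13] D. Q. Naiman and H. P. Wynn, Ann. Statist. **20**, 43 (1992); H. Edelsbrunner, Discrete Comput. Geom. **13**, 415 (1995).

[14] P.-L. Lions, Ann. Inst. H. Poincaré Anal. Non Linéaire **1**, 109 (1984).

[15] D. Kinderlehrer and G. Stampacchia, *An Introduction to Variational Inequalities and Their Applications* (Academic, New York, 1980).
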